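\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{Sharp capacity and error correction for the Hopfield model on expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hopfield model on a graph with $N$ vertices, minimum degree $\delta$ and normalized second eigenvalue $\lambda$. If $\lambda\to0$, at any rate and with no regularity assumption, the model stores $(1-\eps)\delta/(2\log(N\delta))$ patterns and corrects every set of errors of degree-weighted density at most $\varrho$, for any $\varrho<1/8$. Neither the constant $2$ nor the radius $1/8$ can be improved in this statement. A capacity of order $\delta/\log N$ persists as long as $\lambda$ stays bounded below $1/2$, and this bound is optimal too. As applications we find the asymptotic capacity of Erd\H os--R\'enyi graphs down to the connectivity threshold and of power law graphs with any exponent $\beta>2$.
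\end{abstract}

\section{Introduction}

The network proposed by Hopfield \cite{Hop} encodes $M$ binary patterns in the couplings between $N$ neurons and recalls them by a threshold dynamics. Its quality as a memory is measured by how many patterns it holds and by how badly an input may be damaged before recall fails.

For independent uniform patterns on the complete graph, the first question is well understood. A given pattern is a fixed point up to $M\sim N/(2\log N)$, and all patterns are fixed points up to $M\sim N/(4\log N)$ \cite{MPRV,Bov}. If a small fraction of wrong neurons is tolerated in the output, $M$ may be proportional to $N$ \cite{New}. For the second question one must distinguish random errors \cite{Bur} from arbitrary ones. Koml\'os and Paturi \cite{KP88} proved that for $M<N/(4\log N)$ any $0.024N$ errors are corrected in $O(\log\log N)$ steps.

Koml\'os and Paturi later treated regular graphs \cite{KP93}. L\"owe and Vermet \cite{LV} extended their method to graphs that are not too irregular and whose top eigenvalue exceeds all others by a factor of order $\log N$. The capacity and the radius of attraction in \cite{LV} contain unspecified constants. The result applies to $G(N,p)$ when $Np$ is at least of order $(\log N)^2$, and to certain power law graphs with exponent $\beta>3$. L\"owe and Vermet ask whether these two restrictions are needed. We know of no later improvement for this model.

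We show that neither restriction is needed. We remove the regularity hypothesis, replace the factor $\log N$ by the optimal constant, and identify the constants in the capacity and the radius. For the complete graph the radius improves from $0.024$ to any number below $1/8$.

Section~2 describes the model. Section~3 states the results and applies them to complete, Erd\H os--R\'enyi and power law graphs. Section~4 provides the tools, chiefly a norm bound without logarithmic loss and an inequality for sums of random signs from which the number $1/8$ arises. Section~5 proves the main result. The Appendix shows that the constants are optimal.

\section{The model}

Let $G=G_N$ be a simple graph on $V=\{1,\dots,N\}$ with adjacency matrix $A=(a_{ij})$, degrees $d_i$ and minimum degree $\delta\ge1$. The patterns $\xi^1,\dots,\xi^M$ are independent and uniform on $\{-1,1\}^N$, where $M=M(N)\ge1$. We write $\xi_i=(\xi_i^1,\dots,\xi_i^M)$. The parallel dynamics $T=(T_i)$ is
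\[
T_i(\sigma)=\sgn\Big(\sum_j a_{ij}\ip{\xi_i}{\xi_j}\sigma_j\Big),\qquad \sgn(0)=1 .
\]

When a pattern $\xi^\nu$ has been singled out, we put $u_i=(\xi_i^\nu\xi_i^\mu)_{\mu\ne\nu}$. These vectors are independent and uniform on $\{-1,1\}^{M-1}$. The \emph{margin} of $\xi^\nu$ at $i$ is
\[
s_i^\nu=\frac{\xi_i^\nu}{d_i}\sum_j a_{ij}\ip{\xi_i}{\xi_j}\xi_j^\nu
=1+\frac1{d_i}\sum_j a_{ij}\ip{u_i}{u_j}.
\]
We call $\xi^\nu$ \emph{$\eta$-stable} if $s_i^\nu\ge\eta$ for all $i$. For $\eta>0$ such a pattern is a fixed point, while a negative margin prevents it from being one. Since $d_i(s_i^\nu-1)$ is a sum of $(M-1)d_i$ independent signs, Hoeffding's inequality gives
\begin{equation}\label{margin}
\P(s_i^\nu<\eta)\le\exp\big(-(1-\eta)^2\delta/(2M)\big),\qquad 0<\eta<1 .
\end{equation}
Summing over $i$ and $\nu$ suggests the critical load
\[
M_*=\frac{\delta}{2\log(N\delta)} .
\]

On an irregular graph an error does more harm at a vertex of large degree. We therefore put $\vol=\sum_id_i$, regard $\pi_i=d_i/\vol$ as a probability measure on $V$, and use the distance
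\[
d_\pi(\sigma,\sigma')=\pi\{i:\sigma_i\ne\sigma_i'\}.
\]
On a regular graph this is the Hamming distance divided by $N$. Connectivity is measured by
\[
\lambda=\|B\|,\qquad B_{ij}=\frac{a_{ij}}{\sqrt{d_id_j}}-\sqrt{\pi_i\pi_j}.
\]
Thus $\lambda$ is the second largest singular value of $D^{-1/2}AD^{-1/2}$, where $D=\operatorname{diag}(d_i)$.

Throughout, $\ell=\log N$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm and $\|\cdot\|_\pi$ the norm of $L^2(\pi)$. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''. Positive constants $c,C$ do not depend on $N$ and may change from line to line.

\section{Results}

Our main result needs a single hypothesis on the graph.

\begin{theorem}\label{main}
Suppose that $\lambda\to0$. Fix $\varrho\in(0,1/8)$ and $\eps\in(0,1)$, and let $M\le(1-\eps)M_*$. There are $\gamma,C>0$ such that w.h.p., for all $\nu$ and all $\sigma$ with $d_\pi(\sigma,\xi^\nu)\le\varrho$,
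\begin{gather}
d_\pi(T(\sigma),\xi^\nu)\le(1-\gamma)\,d_\pi(\sigma,\xi^\nu),\label{contr}\\
T^k(\sigma)=\xi^\nu\quad\text{for all }k\ge C\Big(\log\log N+\frac{\log N}{\log(1/\lambda)}\Big).\label{time}
\end{gather}
If $\lambda\le(\log N)^{-20}$, one may take $\eps=0$.

More generally, let $\lambda\to0$, fix $C_0,\eta>0$, and let $M\le C_0\delta/\log N$. Then w.h.p.\ these conclusions hold for all $\eta$-stable patterns.
\end{theorem}

So, at these loads, a pattern that is stable with a fixed margin automatically attracts a ball of any radius below $1/8$. If only the order of the capacity matters, $\lambda$ need not tend to zero.

\begin{theorem}\label{half}
For every $\lambda_0<1/2$ there are $\alpha,\varrho,\gamma>0$ with the following property. If $\lambda\le\lambda_0$ and $M\le\alpha\delta/\log N$, then w.h.p.\ \eqref{contr} holds for all $\nu$ and all $\sigma$ with $d_\pi(\sigma,\xi^\nu)\le\varrho$. Each such $\sigma$ reaches $\xi^\nu$ in $O(\log N)$ steps.
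\end{theorem}

\begin{remark}
Let $\lambda_1$ be the top eigenvalue of $A$, $\kappa$ the largest modulus of the other eigenvalues, and $m$ the maximum degree. Theorem~3.3 of \cite{LV} assumes
\[
\text{(H1)}\quad\delta>c_1\lambda_1,\qquad\qquad\text{(H2)}\quad\lambda_1\ge c\,\kappa\log N\ \text{ with $c$ large}.
\]
It stores $\alpha\lambda_1^2/(m\log N)-\kappa\lambda_1/m$ patterns for small $\alpha$. It corrects $\varrho_1N$ errors, for some $\varrho_1>0$, in $O(\log\log N+\log N/\log(\lambda_1/(\kappa\log N)))$ steps.

This is contained in Theorem~\ref{main}. Indeed, $D^{-1/2}AD^{-1/2}$ is within $\kappa/\delta$ of a matrix of rank one, so $\lambda\le\kappa/(c_1\lambda_1)=O(1/\log N)$. Next, $\lambda_1^2/m\le\lambda_1<\delta/c_1$, whereas $M_*\ge\delta/(4\log N)$. Finally, $\sum_{i\in I}d_i\le\lambda_1\sqrt{|I|N}$, so $\pi(I)\le c_1^{-1}\sqrt{|I|/N}$.
\end{remark}

The constants in Theorem~\ref{main} and the bound $1/2$ in Theorem~\ref{half} are optimal in the following sense.

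\begin{theorem}\label{opt}
\begin{enumerate}
\item[(a)] Suppose that $\delta/\log N\to\infty$, that $N^{1-o(1)}$ vertices have degree at most $(1+o(1))\delta$, and that $\sum_i(d_i/\delta)^{1+\tau}=O(N)$ for some $\tau>0$. If $M\ge(1+\eps)M_*$, then w.h.p.\ some pattern is not a fixed point.
\item[(b)] For $G=K_N$ and $M=4$, with probability at least $1/2-o(1)$ there is a fixed point at distance $1/8+o(1)$ from $\xi^1$.
\item[(c)] Suppose that $\lambda\to0$ and $M=O(\delta/\log N)$. If $M\ge4$, $\varrho>1/8$ and $\gamma>0$, then w.h.p.\ \eqref{contr} fails for some $\sigma$ within distance $\varrho$ of $\xi^1$. If $M\ge6$ and $\varrho>37/224$, then w.h.p.\ some such $\sigma$ never reaches $\xi^1$.
\item[(d)] There are graphs with $\lambda\to1/2$ and $\delta\ge\sqrt N$ on which, for $M=1$, a fixed point other than $\xi^1$ lies at distance $o(1)$ from $\xi^1$.
\end{enumerate}
\end{theorem}

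\begin{remark}
Thus $1/8$ is the exact radius of contraction at every admissible load $M\ge4$. It is also the largest radius of attraction that is valid for all admissible loads. We have not determined the radius of attraction under the additional assumption $M\to\infty$. Our results place it between $0.125$ and $37/224<0.166$.

The examples in (b) and (c) are built from the mixture states of \cite{AGS}. To our knowledge $1/8$ already appears as an obstruction in \cite{KP88} (see also \cite{MK}), and we claim no novelty for (b). For the complete graph, the threshold in (a) is that of \cite{MPRV}; see also \cite{Bov}.
\end{remark}

We turn to examples. We say that the \emph{capacity is $M_N$ with radius $\varrho_*$} if two things hold for all $\eps>0$ and $\varrho<\varrho_*$. For $M\le(1-\eps)M_N$, w.h.p.\ every pattern attracts all configurations within Hamming distance $\varrho N$. For $M\ge(1+\eps)M_N$, w.h.p.\ some pattern is not a fixed point. Random graphs are independent of the patterns, and we apply the theorems conditionally on the graph.

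\begin{corollary}
For $G=K_N$ the capacity is $N/(4\log N)$ with radius $1/8$. For all $M\le(N-1)/(4\log N)$ and $\varrho<1/8$, w.h.p.\ any $\varrho N$ errors are corrected in $O(\log\log N)$ steps.
\end{corollary}

\begin{proof}
Here $\delta=N-1$ and $\lambda=1/(N-1)$. Apply Theorems~\ref{main} and~\ref{opt}(a).
\end{proof}

The next corollary answers the question in \cite[Remark~3.7]{LV}.

\begin{corollary}\label{ER}
Let $G=G(N,p)$.
\begin{enumerate}
\item[(a)] If $Np/\log N\to\infty$, the capacity is $Np/(2\log(N^2p))$ with radius $1/8$.
\item[(b)] Let $Np=c\log N$, let $M$ be fixed, and put
\[
c(M)=\Big(1-\inf_{t>0}e^{-t}(\cosh t)^{M-1}\Big)^{-1},
\]
so that $c(1)=1$ and $c(2)=2$. If $c>c(M)$ and $\varrho<1/8$, then w.h.p.\ every pattern attracts all configurations within Hamming distance $\varrho N$. If $c<c(M)$, then w.h.p.\ $\xi^1$ is not a fixed point.
\end{enumerate}
In both cases retrieval takes $O(\log\log N+\log N/\log(Np))$ steps.
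\end{corollary}

\begin{proof}
Let $Np\ge c\log N$ with $c>1$. Then w.h.p.\ the graph is connected, $\delta$ is at least a constant times $Np$, and $\lambda=O((Np)^{-1/2})$ by \cite[Theorem~1.1]{HKP}. Since $\E|d_i-Np|=O(\sqrt{Np})$, we also have $\sum_i|\pi_i-1/N|=o(1)$ w.h.p. Hence $d_\pi$ and the normalized Hamming distance differ by $o(1)$, uniformly.

In (a), Chernoff's bound shows that all degrees are $(1+o(1))Np$, so Theorems~\ref{main} and~\ref{opt}(a) apply. In (b), for $t>0$,
\[
\P(s_i^\nu<\eta)\le\E e^{-td_i(s_i^\nu-\eta)}=\big(1-p+pe^{-t(1-\eta)}(\cosh t)^{M-1}\big)^{N-1}.
\]
If $c>c(M)$, this is $o(1/N)$ for suitable $t,\eta>0$. So w.h.p.\ all patterns are $\eta$-stable, and the last part of Theorem~\ref{main} applies. The case $c<c(M)$ is treated in the Appendix.
\end{proof}

Finally we consider the Chung--Lu power law graphs \cite{CL} used in \cite{LV}. The vertices carry the weights
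\[
w_i=\frac{\beta-2}{\beta-1}\,d\,(N/i)^{1/(\beta-1)},\qquad i_0\le i<i_0+N,
\]
with $\max_iw_i^2<\sum_kw_k$. Distinct vertices $i,j$ are joined independently with probability $w_iw_j/\sum_kw_k$. As in \cite{LV}, the largest weight $\overline m$ satisfies $\overline m\gg d$; that is, $1\le i_0=o(N)$.

\begin{corollary}
If $\beta>2$ and $d/\log N\to\infty$, the capacity is
\[
\frac{\beta-2}{\beta-1}\cdot\frac{d}{2\log(Nd)}\qquad\text{with radius}\qquad 8^{-(\beta-1)/(\beta-2)} .
\]
\end{corollary}

\begin{proof}
By Chernoff's bound, w.h.p.\ $d_i=(1+o(1))w_i$ uniformly in $i$. Hence $\delta=(1+o(1))d(\beta-2)/(\beta-1)$, and the last $N/\log N$ vertices have degree $(1+o(1))\delta$. The moment condition of Theorem~\ref{opt}(a) holds for $\tau<\beta-2$. Summing the largest weights shows that $|I|\le\varrho N$ implies $\pi(I)\le\varrho^{(\beta-2)/(\beta-1)}+o(1)$.

Let $W=\operatorname{diag}(w_i)$. The matrix $W^{-1/2}(A-\E A)W^{-1/2}$ is a sum of independent centered matrices of norm $O(1/d)$, with total variance $O(1/d)$. By the matrix Bernstein inequality \cite{Tro}, its norm is w.h.p.\ $O(\sqrt{\log N/d})$. Also, $\E A$ is within norm $1$ of a matrix of rank one. Thus $\lambda\to0$, and Theorems~\ref{main} and~\ref{opt}(a) apply.
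\end{proof}

\begin{remark}
Corollary~3.8 of \cite{LV} requires $\beta>3$ and $d$ at least of order $\sqrt{\overline m}\log N$. It stores a number of patterns of order $d^2/(\overline m\log N)$. The true capacity is larger by a factor of order $\overline m/d$. It has no transition at $\beta=3$, which answers the question in \cite[Remark~3.9]{LV}.
\end{remark}

\section{Technical preparations on random matrices and random signs}

Standard probabilistic tools used without a reference can be found in \cite{Ver}.

Let $\Gamma_{ij}=\ip{\xi_i}{\xi_j}$ and let $\circ$ denote the entrywise product. The difference between the model on $G$ and a mean field model is controlled by
\[
z=\|B\circ\Gamma\| .
\]
Such products are known in statistics as masked sample covariance matrices \cite{LeV,CGT}. The bounds given there contain logarithmic factors that we cannot afford at the load $M_*$. We remove them by comparing traces with those of a smaller homogeneous matrix, an idea used by Bandeira and van Handel \cite{BvH} for matrices with independent entries. The comparison requires a bound on graph sums of the kind studied in \cite{MS}.

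For an integer $n\ge1$, let $\mathcal F_n$ be the set of real $N\times N$ matrices $F$ such that $\|F\|\le1$, all entries have modulus at most $1/n$, and all rows and columns have squared norm at most $1/n$.

\begin{lemma}\label{graphsum}
Let $\mathcal H$ be a connected multigraph, loops allowed, with $v$ vertices, $k\ge1$ edges and all degrees even. Give each edge $e$ an orientation $(e^-,e^+)$ and a matrix $F_e\in\mathcal F_n$. Then
\[
\Big|\sum_{\phi:V(\mathcal H)\to V}\ \prod_eF_e(\phi(e^-),\phi(e^+))\Big|\le N\,n^{v-k-1}.
\]
\end{lemma}

\begin{proof}
First consider any multigraph with $v'$ vertices and $k'$ edges that contains two edge-disjoint spanning trees. For each of its vertices $x$ and each $i\in V$,
\begin{equation}\label{trees}
\sum_{\phi:\,\phi(x)=i}\ \prod_e|F_e(\phi(e^-),\phi(e^+))|\le n^{v'-k'-1}.
\end{equation}
To see this, bound each of the $k'-2(v'-1)$ factors outside the trees by $1/n$ and separate the two trees by Cauchy--Schwarz. Summing from the leaves towards $x$, the sum of squares along either tree is at most $n^{-(v'-1)}$.

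By the theorem of Nash-Williams and Tutte \cite{NW,Tut}, two such trees exist if every partition of the vertices into $q$ parts is crossed by at least $2(q-1)$ edges.

We now use induction on $v$. Every cut of $\mathcal H$ has a positive even number of edges. If no cut has exactly two, the criterion holds and \eqref{trees} proves the lemma. This covers the case $v=1$.

Otherwise, let $U$ be an inclusion-minimal vertex set with exactly two boundary edges. Every nonempty proper subset of $U$ has at least four. So a partition of $U$ into $q\ge2$ parts is crossed by at least $(4q-2)/2$ edges inside $U$, and \eqref{trees} applies to the multigraph induced on $U$. Say it has $v'$ vertices and $k'$ edges.

Let $x,y\in U$ be the possibly equal endpoints of the two boundary edges. Let $Q_{ij}$ be the graph sum over $U$ restricted to $\phi(x)=i$ and $\phi(y)=j$. By \eqref{trees}, all absolute row and column sums of $Q$ are at most $n^{v'-k'-1}$, and hence so is $\|Q\|$. If $F_1,F_2$ are the suitably transposed matrices of the boundary edges, it follows that
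\[
F'=n^{k'-v'+1}F_1QF_2\in\mathcal F_n .
\]
Here the entries of $F'$ are bounded by the product of a row norm of $F_1$ and a column norm of $F_2$.

Replace $U$ and its boundary edges by one edge carrying $F'$. The new multigraph is connected, has even degrees, and has $v-v'$ vertices and $k-k'-1$ edges. By induction, the original sum has modulus at most
$n^{v'-k'-1}\cdot Nn^{(v-v')-(k-k'-1)-1}=Nn^{v-k-1}$.
\end{proof}

\begin{theorem}\label{norm}
There is an absolute constant $C_1$ such that, for symmetric $F\in\mathcal F_n$ with $n\ge M+\ell$, we have $\P(\|F\circ\Gamma\|>C_1)\le1/N$.
\end{theorem}

\begin{proof}
Write $\xi_i^\mu=\sgn g_i^\mu$ with independent standard Gaussian $g_i^\mu$. Let $\Gamma^g_{ij}=\ip{g_i}{g_j}$ and $k=2\lceil\ell\rceil$. With $i_{k+1}=i_1$,
\[
\tr(F\circ\Gamma^g)^k=\sum_{i_1,\dots,i_k}\ \sum_{\mu_1,\dots,\mu_k}\ \prod_{s=1}^kF_{i_si_{s+1}}\,g_{i_s}^{\mu_s}g_{i_{s+1}}^{\mu_s}.
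\]
By Wick's formula, the expectation is a sum over pairings of the $2k$ Gaussian factors. A pairing identifies some indices, leaving $v$ free indices $i$ and $w$ free indices $\mu$. It contributes $M^w$ times the graph sum of a quotient of the $k$-cycle. By Lemma~\ref{graphsum}, this is at most $(N/n)M^wn^{v-k}$.

If $F$ is replaced by the $n\times n$ matrix with all entries $1/n$, the same pairing contributes exactly $M^wn^{v-k}$. So, for an $n\times M$ standard Gaussian matrix $Y$,
\[
\E\|F\circ\Gamma^g\|^k\le\frac Nn\,\E\tr(YY^{\mathsf T}/n)^k\le N\,\E(\|Y\|^2/n)^k\le NC^k .
\]
The last step uses $(\E\|Y\|^{2k})^{1/(2k)}\le\sqrt n+\sqrt M+C\sqrt k$.

Finally, $\E[\Gamma^g\mid\xi]=c_0\Gamma+(1-c_0)M\Id$ with $c_0=(\E|g_1^1|)^2$, and $M\|F\circ\Id\|\le M/n\le1$. Jensen's inequality gives $\E\|F\circ\Gamma\|^k\le NC^k$ with a larger $C$. Markov's inequality completes the proof.
\end{proof}

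\begin{corollary}\label{z}
\begin{enumerate}
\item[(a)] If $\lambda\to0$ and $M\le C_0\delta/\ell$, then w.h.p.\ $z\le C(\lambda^{1/3}+\ell^{-1/2})$.
\item[(b)] For every $\theta\in(0,1)$ there is $\alpha>0$ such that, if $M\le\alpha\delta/\ell$, then w.h.p.\ $z\le(1+\theta)\lambda+C_1\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $d_i\le N$ and $\vol\ge N\delta$, we have $\pi_i\le1/\delta$, and therefore $|B_{ij}|\le1/\delta$. The rows of $B$ are orthogonal projections of the rows of $D^{-1/2}AD^{-1/2}$. So their squared norms are at most $1/\delta$.

(a) The matrix $B\circ\Gamma$ is a sum of $M$ conjugates of $B$ by diagonal sign matrices. Hence $z\le M\lambda$, which suffices if $M\le\lambda^{-2/3}$. Otherwise put $\theta=\max\{\lambda,2\sqrt{(M+\ell)/\delta}\}$. As $\ell/\delta\le C_0/M$, we have $\theta\le C(\lambda^{1/3}+\ell^{-1/2})\le1$ for large $N$. Apply Theorem~\ref{norm} to $B/\theta$ with $n=\lfloor\theta^2\delta\rfloor$.

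(b) Let $P$ be the spectral projection of $B$ onto the eigenvalues of modulus greater than $\theta$, and let $p_i$ be its columns. Then $|p_i|^2=P_{ii}\le(B^2)_{ii}/\theta^2\le1/(\theta^2\delta)$. So the entries of $B-BP$ have modulus at most $2/(\theta\delta)$, and $(B-BP)/\theta\in\mathcal F_n$ for $n=\lfloor\theta^2\delta/2\rfloor$. Since $M+\ell\le2\alpha\delta$, Theorem~\ref{norm} gives $\|(B-BP)\circ\Gamma\|\le C_1\theta$ w.h.p.\ when $\alpha$ is small.

Next, $-\lambda P\preceq BP\preceq\lambda P$. Schur's product theorem therefore gives $\|(BP)\circ\Gamma\|\le\lambda\|P\circ\Gamma\|$. The matrix $P\circ\Gamma$ is the Gram matrix of the vectors $\xi_i\otimes p_i$, so it has the same norm as $\sum_i\xi_i\xi_i^{\mathsf T}\otimes p_ip_i^{\mathsf T}$. This sum has mean $\Id\otimes P$. Its terms are independent, positive semidefinite and of norm at most $R=M/(\theta^2\delta)$. By the matrix Chernoff bound \cite[Theorem~1.1]{Tro}, its norm exceeds $1+\theta$ with probability at most $MN\exp(-\theta^2/(3R))$. This tends to zero if $\alpha\le\theta^4/9$.
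\end{proof}

We next show that under $\pi$ the vectors $u_i$ resemble uniform points of the cube. For a unit vector $a$, let $S_a=\ip au$, where $u$ is uniform on the cube. Put
\[
b(I)=\sum_{i\in I}\pi_iu_i,\qquad\omega=\ell^{-1/4}.
\]

\begin{lemma}\label{emp}
Let $M\le C_0\delta/\ell$. Then w.h.p.\ the following hold for all $\nu$, all unit vectors $a$, all $t\ge0$ and all $I\subset V$. Here $X_i=\ip a{u_i}$ and $r=\pi(I)$.
\begin{gather}
\big|\,\|X\|_\pi^2-1\big|\le\omega,\qquad|b(V)|\le\omega,\label{e1}\\
|\pi\{i:X_i>t\}-\P(S_a>t)|\le\omega,\label{e2}\\
\ip a{b(I)}\le tr+\E(S_a-t)_++3\sqrt\omega,\label{e3}\\
|b(I)|^2\le Cr\sqrt{r+\omega}.\label{e4}
\end{gather}
\end{lemma}

\begin{proof}
Note that $\sum_i\pi_i^2\le\max_i\pi_i\le1/\delta$ and $\omega^2\delta\ge M\sqrt\ell/C_0$. Bernstein's inequality on a $1/4$-net of the sphere gives
\[
\P\Big(\Big\|\sum_i\pi_i\xi_i\xi_i^{\mathsf T}-\Id\Big\|>\omega\Big)\le2\cdot9^Me^{-c\omega^2\delta}\to0 .
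\]
Now $\sum_i\pi_iu_iu_i^{\mathsf T}$ is a principal submatrix of $\sum_i\pi_i\xi_i\xi_i^{\mathsf T}$, and $b(V)$ is the off-diagonal part of its $\nu$th column. This proves \eqref{e1}.

Half-spaces in $\mathbb R^{M-1}$ have VC dimension at most $M$. So, for every probability measure $Q$, their covering numbers in $L^2(Q)$ at scale $x<1$ are at most $(2/x)^{CM}$. Let $Q$ give $u_i$ a mass proportional to $\pi_i^2$. Symmetrization and Dudley's entropy integral then bound the expected supremum in \eqref{e2} by $C(M\sum_i\pi_i^2)^{1/2}=o(\omega)$. By the bounded differences inequality, \eqref{e2} fails for some $\nu$ with probability at most $Me^{-\omega^2\delta/2}\to0$.

The other two bounds follow deterministically. We have
\[
\ip a{b(I)}\le tr+\int_t^\infty\pi\{X>x\}\,dx .
\]
Use \eqref{e2} for $x\le\omega^{-1/2}$ and $\pi\{X>x\}\le2/x^2$ for larger $x$. This gives \eqref{e3}.

For $y>0$, the bound $\E S_a^4\le3$ gives $\E(S_a^2-y)_+\le1/y$. Applying \eqref{e2} to $\pm a$, we get $\sum_i\pi_i\min(X_i^2,y)\ge1-1/y-2\omega y$. Hence, by \eqref{e1},
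\[
\sum_{i\in I}\pi_iX_i^2\le ry+\sum_i\pi_i(X_i^2-y)_+\le ry+\omega+1/y+2\omega y .
\]
Take $y=(r+\omega)^{-1/2}$ and $a$ parallel to $b(I)$. Cauchy--Schwarz then gives \eqref{e4}.
\end{proof}

The next lemma determines the radius. It is related to the level-one inequalities of Boolean analysis, for which see \cite{Yu} and the recent work \cite{FH}, where an extremal configuration with three active coordinates also occurs. Our proof is self-contained.

\begin{lemma}\label{signs}
For every $\varrho\in(0,1/8)$ there is $\theta\in(0,1)$ with the following property. Let $a$ be a unit vector of any dimension, let $0<r\le\varrho$, and let $t$ satisfy $\P(S_a>t)\le r\le\P(S_a\ge t)$. Then $t\ge0$ and
\[
2t\,\big(tr+\E(S_a-t)_+\big)\le\theta\,(1-2r).
\]
\end{lemma}

\begin{proof}
By symmetry $t\ge0$. We may assume $t>0$ and $a_j\ge0$ for all $j$. Let $f=\one_{\{S_a>t\}}+s\one_{\{S_a=t\}}$, with $s\in[0,1]$ chosen so that $\E f=r$. In this proof $u_j$ denotes the $j$th coordinate of $u$. Put
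\[
c_j=\frac{\E[fu_j]}r,\quad c_{ij}=\frac{\E[fu_iu_j]}r,\quad q=\sum_ja_j^2c_j,\quad Q=\sum_{i\ne j}a_ia_jc_{ij},\quad K=\frac1{2r}-1 .
\]
Then $K>3$. As $f$ is monotone, $c_j$ and $q$ lie in $[0,1]$. Since $tr+\E(S_a-t)_+=\E[fS_a]$, we have to show that $t\sum_ja_jc_j\le\theta K$. We combine three inequalities.

First, let $f_j^\pm$ be the restrictions of $f$ to $u_j=\pm1$. The difference $f_j^+-f_j^-$ is nonnegative, and it vanishes unless $a_j+\sum_{i\ne j}a_iu_i\ge t$. Multiply this inequality by the difference and take expectations. This gives $tc_j\le a_jc_j+\sum_{i\ne j}a_ic_{ij}$, and therefore
\begin{equation}\label{s1}
t\sum_ja_jc_j\le q+Q .
\end{equation}

Second, $f(u)f(-u)=0$, so the even part of $f$ has second moment at most $r/2$. Parseval's identity gives $r^2(1+\sum_{i<j}c_{ij}^2)\le r/2$, that is, $\sum_{i<j}c_{ij}^2\le K$. By Cauchy--Schwarz,
\begin{equation}\label{s2}
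Q^2\le2K\Big(1-\sum_ja_j^4\Big).
\end{equation}

Third, choose $j$ with $c_j\ge q$ and let $g=(f_j^++f_j^-)/2$. We have $4g^2\le f_j^++3f_j^-$ and $\E f_j^\pm=r(1\pm c_j)$. So $\E g^2\le r(1-c_j/2)$. Since $g\ge0$, its odd part has second moment at most $\E g^2/2$. Parseval's identity now gives $\sum_{i\ne j}c_i^2\le(K+1)(1-c_j/2)$. The function $x^2+(K+1)(1-x/2)$ decreases on $[0,1]$, so
\begin{equation}\label{s3}
\sum_ic_i^2\le q^2+\Lambda,\qquad\Lambda=(K+1)(1-q/2).
\end{equation}

Since $q^2\le\sum_ja_j^4\sum_jc_j^2$, \eqref{s3} implies $1-\sum_ja_j^4\le\Lambda/(q^2+\Lambda)$. With \eqref{s1} and \eqref{s2} we obtain
\[
\frac tK\sum_ja_jc_j\le\Psi(K,q):=\frac qK+\left(\frac{(2-q)(1+1/K)}{q^2+(K+1)(1-q/2)}\right)^{1/2}.
\]
The function $\Psi$ is continuous and strictly decreasing in $K$. With $x=1-q$, the inequality $\Psi(3,q)\le1$ is equivalent to
\[
0\le(2+x)^2(3+x^2)-12(1+x)=x^2\big(3+(2+x)^2\big),
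\]
which is true. Hence $\theta=\max_{0\le q\le1}\Psi(\frac1{2\varrho}-1,q)<1$ has the required property.
\end{proof}

The last estimate is used only for the number of steps and for the case $\eps=0$. It may therefore lose powers of $\ell$.

\begin{lemma}\label{bil}
Let $M\le\delta$. W.h.p., for all $\nu$, all $r\le1$ and all $I,J\subset V$ with $\pi(I),\pi(J)\le r$,
\[
\Big|\sum_{i\in I,\,j\in J}a_{ij}(1+\ip{u_i}{u_j})\Big|\le C\ell^3\sqrt{\lambda+r}\;r\vol .
\]
\end{lemma}

\begin{proof}
By the definition of $\lambda$,
\begin{equation}\label{mix}
e(I,J):=\sum_{i\in I,\,j\in J}a_{ij}\le(\lambda+r)\,r\vol .
\end{equation}
It remains to bound $Z(I,J)=\sum_{i\in I,j\in J}a_{ij}\ip{u_i}{u_j}$. As $a_{ii}=0$, this is four times the average of $Z(I\cap U,J\setminus U)$ over all $U\subset V$. So we may assume that $I$ and $J$ are disjoint. At the cost of a factor $C\ell^2$ we may also assume $I\subset V_k$ and $J\subset V_l$, where $V_k=\{i:2^k\le d_i<2^{k+1}\}$. By symmetry, let $1\le|J|\le|I|$.

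Put $v_i=\sum_{j\in J}a_{ij}u_j$. Conditionally on $(u_j)_{j\in J}$, Hoeffding's inequality gives
\[
|Z(I,J)|\le C\Big(\ell\,|I|\sum_{i\in I}|v_i|^2\Big)^{1/2},
\]
except with probability $N^{-5|I|}$. Next consider
\[
\Phi=\Big(\sum_{i\in V_k}\big(|v_i|-\sqrt{6M\ell\,e(\{i\},J)}\big)_+^2\Big)^{1/2}.
\]
This is a convex function of $(u_j)_{j\in J}$. Its Lipschitz constant is at most the norm of the $V_k\times J$ block of $A$, hence at most $\Lambda=2^{1+(k+l)/2}(\lambda+\sqrt{\pi(J)})$. Hoeffding's inequality for each coordinate of each $v_i$ gives $\P(\Phi=0)\ge1-2/N$.

Talagrand's inequality \cite{Tal} states that a convex $\Lambda$-Lipschitz function of independent signs exceeds its median by $x$ with probability at most $2e^{-x^2/(16\Lambda^2)}$. Thus $\Phi\le C\Lambda\sqrt{\ell|J|}$, except with probability $N^{-5|J|}$.

Take a union bound over $(\nu,I,J)$ for the first estimate and over $(\nu,k,J)$ for the second. Since $(\sum_{i\in I}|v_i|^2)^{1/2}\le\sqrt{6M\ell\,e(I,J)}+\Phi$, we find that w.h.p.\ all such pairs satisfy
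\[
|Z(I,J)|\le C\ell\Big(\sqrt{M|I|\,e(I,J)}+(\lambda+\sqrt r)\sqrt{2^k|I|\,2^l|J|}\Big).
\]
Each of $M|I|$, $2^k|I|$ and $2^l|J|$ is at most $r\vol$. Together with \eqref{mix}, this proves the lemma.
\end{proof}

\section{Proof of the main result}

As in \cite{KP88,KP93,LV}, we analyze one step of the dynamics and then iterate. Fix $\nu$ and define
\[
(Hx)_i=\frac1{d_i}\sum_ja_{ij}(1+\ip{u_i}{u_j})x_j
=\sum_j\pi_j(1+\ip{u_i}{u_j})x_j+(Rx)_i .
\]
Conjugating the remainder $R$ by $\operatorname{diag}(\xi_i^\nu\sqrt{d_i})$ gives $B\circ\Gamma$. So $R$ has norm $z$ on $L^2(\pi)$.

Let $I$ and $J$ be the sets on which $\sigma$ and $T(\sigma)$, respectively, differ from $\xi^\nu$, and let $r=\pi(I)$. The normalized local field, multiplied coordinatewise by $\xi^\nu$, is
\[
h^I=H(\one-2\cdot\one_I)=s^\nu-2H\one_I .
\]
Thus $\{h^I<0\}\subset J\subset\{h^I\le0\}$. On the event of Lemma~\ref{emp}, \eqref{e1} and \eqref{e4} give
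\begin{gather}
\big\|h^I-\big(1-2r-2\ip{u_\cdot}{b(I)}\big)\big\|_\pi\le2\omega+z,\label{mf}\\
\|H\one_I\|_\pi\le\big(z+C_2(r+\omega)^{1/4}\big)\sqrt r,\label{small}
\end{gather}
with an absolute constant $C_2$.

On $J_\eta=\{i\in J:s_i^\nu\ge\eta\}$ we have $H\one_I\ge\eta/2$. Chebyshev's inequality, used as for majority dynamics on expanders \cite{MNT}, yields
\begin{equation}\label{cheb}
\pi(J_\eta)\le\frac4{\eta^2}\big(z+C_2(r+\omega)^{1/4}\big)^2\,r .
\end{equation}

\begin{lemma}\label{step}
Let $\lambda\to0$ and $M\le C_0\delta/\ell$. Fix $\eta>0$ and $0<r_0\le\varrho<1/8$. There are $\gamma=\gamma(\varrho)>0$ and $C=C(C_0,\eta)$ such that w.h.p., for all $\nu$ and $\sigma$:
\begin{enumerate}
\item[(a)] if $r_0\le r\le\varrho$, then $\pi(J)\le(1-\gamma)r$;
\item[(b)] $\pi(J_\eta)\le C(\lambda+r)^{1/104}\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the events of Corollary~\ref{z}(a) and Lemmas~\ref{emp} and~\ref{bil}. All $o(1)$ terms are then uniform in $\nu$ and $\sigma$.

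(a) Take $\theta$ from Lemma~\ref{signs} and write $r'=(1-2\gamma)r$. Choose $\gamma\in(0,1/4)$ so small that
\[
\frac{\theta(1-2r')}{1-2\gamma}\le1-2r-2\gamma\qquad\text{for all }r\le1/8 .
\]
By \eqref{mf} and Chebyshev's inequality, $J$ is contained, up to a set of measure $o(1)$, in
\[
J^*=\{i:2\ip{u_i}{b(I)}\ge1-2r-\gamma\}.
\]
If $b(I)=0$, then $J^*$ is empty. Otherwise put $a=b(I)/|b(I)|$ and choose $t$ with $\P(S_a>t)\le r'\le\P(S_a\ge t)$. Then $0\le t\le(r')^{-1/2}=O(1)$. By \eqref{e3} and Lemma~\ref{signs}, for large $N$,
\[
2t\,|b(I)|\le\frac{2t\,(tr'+\E(S_a-t)_+)}{1-2\gamma}+o(1)<1-2r-\gamma .
\]
Hence $J^*\subset\{i:\ip a{u_i}>t\}$, and \eqref{e2} gives $\pi(J)\le r'+o(1)\le(1-\gamma)r$.

(b) By \eqref{cheb} and Corollary~\ref{z}(a),
\[
\pi(J_\eta)\le C\big(\lambda^{2/3}+r^{1/2}+\ell^{-1/8}\big)r .
\]
This proves the claim if $\lambda+r\ge\ell^{-13}$. Otherwise it shows that $\pi(J_\eta)\le r$, and Lemma~\ref{bil} gives
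\begin{equation}\label{fine}
\frac\eta2\,\pi(J_\eta)\le\sum_{i\in J_\eta}\pi_i(H\one_I)_i\le C\ell^3\sqrt{\lambda+r}\;r .
\end{equation}
The right side is at most $C(\lambda+r)^{1/4}r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove the general statement. If $\xi^\nu$ is $\eta$-stable, then $J=J_\eta$. By Lemma~\ref{step}(b) we can fix $r_0\in(0,\varrho]$ so small that, for large $N$,
\[
\pi(J)\le\max(\lambda,r)^{1/208}\,r\le r/2\qquad\text{whenever }r\le r_0 .
\]
Together with Lemma~\ref{step}(a), this proves \eqref{contr}.

After $O(1)$ steps the distance $r$ is at most $r_0$. While $r\ge\lambda$, each further step multiplies $\log(1/r)$ by at least $1+1/208$. Once $r<\lambda$, each step multiplies $r$ by at most $\lambda^{1/208}$. Every nonempty set has measure at least $N^{-2}$. So these two phases last $O(\log\log N)$ and $O(1+\log N/\log(1/\lambda))$ steps, which proves \eqref{time}.

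Now let $M\le(1-\eps)M_*$ and define $\eta\in(0,1)$ by $(1-\eta)^2=1-\eps$. By \eqref{margin}, some pattern fails to be $\eta$-stable with probability at most $NM/(N\delta)\to0$. This gives the first statement.

Finally, let $\lambda\le\ell^{-20}$ and $M\le M_*$, and put $L=\log(N\delta)$. By \eqref{margin}, all patterns are $(1/L)$-stable, except with probability $e^2M/\delta\to0$. By \eqref{margin} and Markov's inequality,
\[
\P\big(\pi\{i:s_i^\nu<1/4\}>N^{-1/16}\text{ for some }\nu\big)\le MN^{1/16}(N\delta)^{-9/16}\le N^{-1/16}.
\]
So w.h.p.\ the set $J'=J\setminus J_{1/4}$ always has measure at most $N^{-1/16}$. If $r\ge N^{-1/32}$, then $\pi(J')\le r^2$. Otherwise $\bar r=\max(r,\pi(J'))\le N^{-1/32}$, and the argument for \eqref{fine}, with margin $1/L$, gives
\[
\pi(J')\le C\ell^4\sqrt{\lambda+\bar r}\;\bar r\le(\lambda+\bar r)^{1/4}\,\bar r .
\]
This forces $\bar r=r$. In both cases the bound of Lemma~\ref{step}(b) holds for all of $J$, and we conclude as before.
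\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
As $\lambda_0<1/2$, we can choose $\theta,\varrho>0$ and $\eta<1$ with
\[
2\big((1+\theta)\lambda_0+C_1\theta+C_2(2\varrho)^{1/4}\big)<\eta .
\]
Take $\alpha\le(1-\eta)^2/6$ small enough for Corollary~\ref{z}(b). By \eqref{margin}, w.h.p.\ all patterns are $\eta$-stable. Then \eqref{cheb} gives \eqref{contr} for $r\le\varrho$. After $O(\log N)$ steps the distance is below $N^{-2}$, hence zero.
\end{proof}

\appendix
\section*{Appendix: On the optimality of the constants}

\begin{proof}[Proof of Theorem~\ref{opt}(a)]
We use Kolmogorov's lower exponential bound \cite[Section~8.1]{LT}: for unit vectors $a$, if $x\to\infty$ and $x\max_j|a_j|\to0$, then $\P(S_a>x)\ge e^{-(1+o(1))x^2/2}$.

Fix $\theta<1$ with $\theta(1+\eps)>1$. Put $L=\log(N\delta)$ and $t=\sqrt{2\theta LM\delta}$. Then $M\to\infty$ and $t\ge\sqrt{\theta(1+\eps)}\,\delta$. Let $U_0$ be the given set of vertices of degree $(1+o(1))\delta$. Passing to subsequences, we may distinguish two cases.

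\emph{Case 1: $\delta=N^{o(1)}$.} The vertices of degree above $y\delta$ have total degree $O(N\delta y^{-\tau})$. This is at most $|U_0|/2$ for a suitable $y=N^{o(1)}$. So at least half the vertices of $U_0$ have no such neighbor, and each of them has $N^{o(1)}$ vertices within distance two. We can thus choose greedily $N^{1-o(1)}$ vertices of $U_0$ with disjoint closed neighborhoods.

The margins $s_i^1$ of these vertices are independent. Each satisfies $d_i(s_i^1-1)<-t$, and hence $s_i^1<0$, with probability at least $e^{-(\theta+o(1))L}=N^{-\theta-o(1)}$. So w.h.p.\ one of them is negative.

\emph{Case 2: $\delta\ge N^c$.} Choose $U\subset U_0$ with $|U|=\lceil N^\theta\rceil$. Reserve $q=\lceil\delta^{(1+\theta)/2}\rceil=o(M)$ patterns. Let $\xi_i'$ consist of the unreserved coordinates of $\xi_i$, and let $w_i$ be the vector with entries $w_{ij}=a_{ij}\ip{\xi_i'}{\xi_j'}$. We claim that w.h.p., uniformly over distinct $i,k\in U$,
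\[
\max_j|w_{ij}|\le C\sqrt{M\ell},\qquad|w_i|^2=(1+o(1))M\delta,\qquad\ip{w_i}{w_k}=o(M\delta).
\]
Indeed, Hoeffding's inequality bounds all $|\ip{\xi_i'}{\xi_j'}|$ with $i\ne j$ by $C\sqrt{M\ell}=o(M)$. Given $\xi_i'$ and $\xi_k'$, where now $i=k$ is allowed, the products $w_{ij}w_{kj}$ are independent over $j$. They have means $a_{ij}a_{kj}\ip{\xi_i'}{\xi_k'}$ and subexponential norms $O(M)$. By Bernstein's inequality, w.h.p.\ all the sums $\ip{w_i}{w_k}$ are within $O(M\sqrt{\delta\ell})$ of their conditional means. This proves the claim.

Condition on such unreserved patterns. For a reserved $\nu$, let $E_i^\nu$ be the event $\xi_i^\nu\ip{w_i}{\xi^\nu}<-t$. Since $w_{ii}=0$, Kolmogorov's bound gives $\P(E_i^\nu)\ge e^{-(\theta+o(1))L}$. On $E_i^\nu\cap E_k^\nu$, one of $|\ip{w_i\pm w_k}{\xi^\nu}|$ exceeds $2t$. By Hoeffding's inequality this has probability at most $e^{-(2\theta-o(1))L}$. Bonferroni's inequality yields
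\[
\P\Big(\bigcup_{i\in U}E_i^\nu\Big)\ge\delta^{-\theta}N^{-o(1)}-\delta^{-2\theta}N^{o(1)}\ge\delta^{-\theta-o(1)} .
\]
These unions are conditionally independent for the $q$ reserved patterns, so w.h.p.\ some $E_i^\nu$ occurs.

The other reserved patterns add a sum of $(q-1)d_i$ independent signs to $d_is_i^\nu$. W.h.p.\ this sum is $O(\sqrt{q\delta\ell})=o(t)$ for all $i\in U$ and all reserved $\nu$. So on $E_i^\nu$ we have $d_is_i^\nu\le d_i-t+o(t)<0$.
\end{proof}

In the remaining proofs the vectors $u_i$ refer to $\nu=1$.

\begin{proof}[Proof of Theorem~\ref{opt}(b)]
Let $S_i$ be the sum of the three coordinates of $u_i$, and let $I=\{i:S_i=3\}$. By the law of large numbers, w.h.p.\ $\pi(I)=1/8+o(1)$ and $h_i^I=3/4-S_i/4+o(1)$ uniformly in $i$. This is positive outside $I$. For every $i\in I$,
\[
(N-1)h_i^I=4+\sum_{j}(1+S_j)\big(1-2\cdot\one_{\{S_j=3\}}\big).
\]
The summands are i.i.d., centered and not constant. So the right side is negative with probability tending to $1/2$. In that case, flipping $\xi^1$ on $I$ gives a fixed point.
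\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}(c)]
Let $k\in\{3,5\}$ with $k<M$, and let $S_i$ be the sum of the first $k$ coordinates of $u_i$. Fix $r\in[2^{-k},(k+1)2^{-k}]$. Let $I$ contain every $i$ with $S_i=k$. Include each $i$ with $S_i=k-2$ independently, with the probability that makes $\E\pi(I)=r$.

Since $M\sum_i\pi_i^2\to0$, Chebyshev's inequality shows that w.h.p.\ $\pi(I)=r+o(1)$ and $|b(I)-\E b(I)|=o(1)$. The first $k$ coordinates of $\E b(I)$ equal $b_0=2^{-k}+(r-2^{-k})(k-2)/k$, and the others vanish. By \eqref{mf},
\[
\|h^I-(1-2r-2b_0S)\|_\pi=o(1).
\]

For $k=3$ and $S_i=3$, the limiting field is $1/2-4r$. If $r>1/8$ it is negative, so $\pi(J)\ge1/8-o(1)$. Taking $r$ close enough to $1/8$ violates \eqref{contr}.

For $k=5$ and $S_i=3$, the limiting field is $37/40-28r/5$. If $37/224<r\le3/16$, the limiting field is thus negative for $S_i\ge3$, and it is positive for $S_i\le1$. So $J$ differs from $I_*=\{i:S_i\ge3\}$ by a set of measure $o(1)$.

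The set $I_*$ is the case $r=3/16$. Its limiting field $5/8-S_i/4$ has modulus at least $1/8$ and is negative exactly on $I_*$. Suppose that a set $I'$ satisfies $\pi(I'\triangle I_*)\le x$, where $x$ is a small constant. Applying \eqref{small} to $I'\setminus I_*$ and $I_*\setminus I'$ gives $\|h^{I'}-h^{I_*}\|_\pi\le Cx^{3/4}+o(1)$. The next error set therefore differs from $I_*$ by measure at most $Cx^{3/2}+o(1)\le x$. Hence the error set stays close to $I_*$ forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}(d)]
Let $s=\lfloor\sqrt N\rfloor$. Take a clique $U$ on $s+2$ vertices and a clique on the remaining vertices. Join all of $U$ to the same $s$ vertices of the large clique. For large $N$ we have $\delta=2s+1$, and $\pi(U)\to0$.

Up to an error of norm $o(1)$, the matrix $D^{-1/2}AD^{-1/2}$ is the direct sum of two blocks of rank one, with eigenvalues $1/2$ and $1$. So $\lambda\to1/2$. Every vertex has a strict majority of its neighbors in its own clique. For $M=1$, flipping $\xi^1$ on $U$ therefore gives a fixed point.
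\end{proof}

\begin{proof}[Proof of Corollary~\ref{ER}(b) for $c<c(M)$]
Let $(p_y)$ be the law of one plus a sum of $M-1$ independent signs. Let $t_*\in(0,\infty]$ minimize $\sum_yp_ye^{-ty}=e^{-t}(\cosh t)^{M-1}$. On the support of this law put $x_y=e^{-t_*y}$, with $x_0=1$. Here $t_*=\infty$ occurs only for $M\le2$, when the support is nonnegative. Then
\[
\sum_yyp_yx_y=0,\qquad\sum_yp_y(x_y\log x_y-x_y+1)=1/c(M).
\]

Fix $\theta\in(c/c(M),1)$ and condition on the patterns. W.h.p.\ we can choose a set $U$ of $\lceil N^\theta\rceil$ vertices with $\xi_i^1=-1$, and each value of $u_j$ occurs $(1+o(1))2^{1-M}N$ times. For $i\in U$, let $n_y$ count the neighbors $j\notin U$ with $1+\ip{u_i}{u_j}=y$. These are independent binomial variables with means $(1+o(1))cp_y\log N$.

Consider the event that each $n_y$ equals $cp_yx_y\log N$, rounded up for $y<0$ and down otherwise. It implies $\sum_yyn_y\le0$. By Stirling's formula it has probability $N^{-c/c(M)+o(1)}$. These events are independent for different $i\in U$, so w.h.p.\ one of them occurs.

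The edges inside $U$ have not been used. So the first such $i$ has no neighbor in $U$, except with probability $p|U|\to0$. Its local field is then nonnegative, and $T_i(\xi^1)=1\ne\xi_i^1$.
\end{proof}

\end{document}
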